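# The relative Laplacian spectral recursion: Duval's conjecture and a characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Duval's conjecture that every pair of matroids related by a strong map has integral Laplacian spectrum and satisfies the spectral recursion. The result follows from a theorem on flag matroids that covers matroid pairs and shifted pairs at once. We also determine the largest class of relative simplicial complexes that satisfies the recursion and is closed under the three operations appearing in it. It consists exactly of those whose vertex-weighted Laplacian eigenvalues are subset sums of the weights.

## 1. Introduction

Let $E$ be a finite linearly ordered set. An *interval* is a family $\Phi\subseteq 2^E$ such that $F\subseteq G\subseteq H$ and $F,H\in\Phi$ imply $G\in\Phi$. Equivalently, $\Phi=\Delta\setminus\Delta'$ for simplicial complexes $\Delta,\Delta'$. It is *shifted* if $\Delta$ and $\Delta'$ can be chosen closed under replacing an element of a face by a smaller one. Write $\Phi_k$ for the set of faces of cardinality $k$.

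An *$e$-pair* of $\Phi$ is a pair of faces $\{G,G+e\}$ with $e\notin G$. The *deletion*, *contraction* and *reduction* of $\Phi$ are
$$\Phi-e=\{F\in\Phi:e\notin F\},\qquad \Phi/e=\{F-e:e\in F\in\Phi\},$$
$$\Phi\Vert e=\{F\in\Phi: F\text{ lies in no }e\text{-pair}\}.$$
These are again intervals on $E$ [3, §2]. A *descendant* of $\Phi$ is obtained by a finite, possibly empty, sequence of these operations.

Give $\mathbb R^\Phi$ the orthonormal basis $\{[F]\}$. Put $\partial_e[F]=(-1)^{|\{f\in F:f<e\}|}[F-e]$ if $e\in F$ and $F-e\in\Phi$, and $\partial_e[F]=0$ otherwise. For weights $x\in\mathbb R_{\ge0}^E$, let
$$\partial=\sum_e\sqrt{x_e}\,\partial_e,\qquad L_k(x)=(\partial\partial^*+\partial^*\partial)\big|_{\mathbb R^{\Phi_k}}.$$
The usual Laplacian is $L_k(\mathbf 1)$. Let $S_\Phi=\sum_k t^k\sum_\lambda q^\lambda$, where $\lambda$ runs over the eigenvalues of $L_k(\mathbf 1)$ with multiplicity. The *spectral recursion* is
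$$S_\Phi=qS_{\Phi-e}+qtS_{\Phi/e}+(1-q)S_{\Phi\Vert e}\qquad\text{for all }e\in E.\tag{1}$$

### Previous results

Laplacian integrality was proved for independence complexes $IN(M)$ of matroids by Kook, Reiner and Stanton [7], and for shifted complexes by Duval and Reiner [5]. Weighted versions are due to Denham [1] and to Duval, Klivans and Martin [4], respectively. Building on Kook [6], Duval [2] proved (1) for both classes of complexes. He also proved integrality for shifted intervals.

In [3], Duval formulated (1) for intervals. His main theorems give it for shifted intervals and for the pairs $IN(M-e)\setminus IN(M/e)$, whose ranks differ by at most one. He conjectured integrality and (1) for all strong maps [3, Conjecture 6.3]. To my knowledge, both parts of the conjecture have remained open.

Two broader questions accompany it. One asks for a class containing matroids and shifted complexes that explains their integrality (see [5] and [9, Question 1.1]). The other asks for the largest class satisfying the recursion [2, §1].

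### New results

Write $x(A)=\sum_{e\in A}x_e$. Call $\Phi$ **linear** if there are integers $m_k(A)\ge0$, for $A\subseteq E$, such that for every $k$ and every $x\ge0$ the spectrum of $L_k(x)$ consists of $m_k(A)$ copies of each $x(A)$. Let $\beta(\Phi)$ be the sum of the real Betti numbers of the unweighted chain complex $\mathbb R^\Phi$.

**Theorem A.** *For an interval $\Phi$, the following are equivalent.*

- (a) *$\Phi$ is linear.*
- (b) *Every $L_k(x)$ has integer spectrum for every positive integer vector $x$.*
- (c) *Every descendant of $\Phi$ satisfies the spectral recursion (1).*
- (d) *$\beta(\Psi\Vert e)=\beta(\Psi)$ for every descendant $\Psi$ and every $e\in E$.*

*In this case all descendants are linear, and $\widehat S_\Phi=\sum_{k,A}m_k(A)\,t^k\prod_{a\in A}q_a$ satisfies*
$$\widehat S_\Phi=q_e\widehat S_{\Phi-e}+q_et\,\widehat S_{\Phi/e}+(1-q_e)\widehat S_{\Phi\Vert e}.\tag{2}$$
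*Moreover, if $\Phi\Vert W$ denotes successive reduction by the elements of $W$, in any order, then*
$$m_k(A)=\sum_{C\subseteq A}(-1)^{|A\setminus C|}\,\bigl|(\Phi\Vert(E\setminus C))_k\bigr|.\tag{3}$$

A *strong map* $N\to N'$ between matroids on $E$ means that $\operatorname{rk}_N-\operatorname{rk}_{N'}$ is nondecreasing on $2^E$. By submodularity, this includes all the pairs $N=M-A$, $N'=M/A$ considered in [3].

Let $n=|E|$. A *complete flag* is a chain of strong maps $M_n\to\dots\to M_0$ on $E$ in which $M_j$ has rank $j$. Let $\rho_j$ be the rank function of $M_j$. Each $\rho_j-\rho_{j-1}$ is nondecreasing with values in $\{0,1\}$. Hence
$$J(F)=\{j\in[n]:\rho_j(F)>\rho_{j-1}(F)\}$$
defines an order-preserving map $2^E\to2^{[n]}$, with $\rho_j(F)=|J(F)\cap[j]|$ and $|J(F)|=|F|$. In particular, preimages of intervals under $J$ are intervals.

**Theorem B.** *Every shifted interval is linear. For every complete flag and every linear interval $\Gamma\subseteq2^{[n]}$, the interval $J^{-1}(\Gamma)$ is linear.*

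**Corollary C (Duval's conjecture).** *For every strong map $N\to N'$, the interval $IN(N)\setminus IN(N')$ is linear. In particular, it has integral Laplacian eigenvalues and satisfies the spectral recursion, as do all its descendants.*

The intervals $J^{-1}(\Gamma)$ with $\Gamma$ shifted give a common generalization of the kind requested in the first question. Taking $\Gamma=2^{[j]}$ gives $IN(M_j)$, while taking $E=[n]$ and $\rho_j(F)=|F\cap[j]|$ gives $\Gamma$ itself.

Theorem A settles the second question for classes closed under the three operations in (1). I do not determine whether (1) for a single interval forces (1) for its descendants.

**A correction.** Condition (d) is not automatic, contrary to Lemma 2.7 of the July 2005 version of [3]. The interval $\Theta=\{1,2,12,23\}$ is acyclic, but $\Theta\Vert1=\{1,23\}$ has $\beta=2$. The proof of the shifted case in [3] uses that lemma through its Lemmas 3.3 and 3.4. The proofs below do not use it.

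Theorem B and Corollary C are proved in Sections 2–4. Section 5 proves the remaining implication (d)⇒(a).

## 2. Pencils

The induction in Section 5 needs objects more general than boundary maps. For a vector $x\in\mathbb R^E$ and $W\subseteq E$, let $x_W$ be $x$ with the coordinates outside $W$ set to zero. Throughout, $x_e=y_e^2$.

A *pencil* on $E$ is a family of linear maps $B(y)=\sum_e y_eB_e:V\to V'$ between finite-dimensional real inner product spaces, subject to two conditions.

1. There are orthogonal decompositions $V=\bigoplus_{S\subseteq E}V_S$ and $V'=\bigoplus_{S\subseteq E}V'_S$ such that $B_eV_S\subseteq V'_{S-e}$ for $e\in S$, and $B_eV_S=0$ for $e\notin S$.
2. The operator norm satisfies $\|B(y)\|^2\le x(E)$ for all $y\in\mathbb R^E$.

The *eigenvalues* $\lambda_j(x)$ of the pencil are those of $B(y)^*B(y)$. They lie in $[0,x(E)]$. Setting $y_e=0$ outside $A$, and grading by $S\cap A$, gives a pencil on $A$, the *restriction* to $A$.

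Let $D(y)$ and $D'(y)$ multiply $V_S$ and $V'_S$, respectively, by $\prod_{e\in S}y_e$. If $y$ has no zero coordinate, then
$$B(y_W)=D'(y)^{-1}B(\mathbf 1_W)D(y).$$
Thus $r(W)=\operatorname{rank}B(y_W)$ is independent of such $y$. Also, $B(y)^*B(y)$ is conjugate to
$$\Lambda(x):=B(x)^*B(\mathbf 1)=D(x)B(\mathbf 1)^*D'(x)^{-1}B(\mathbf 1),\tag{4}$$
which is linear in $x$. By continuity, the two matrices have the same characteristic polynomial for all real $y$. Therefore
$$P(x)=\det(I+\Lambda(x))=\prod_j(1+\lambda_j(x))$$
is a polynomial with constant term $1$.

Call the pencil *linear* if $P$ is a product of factors $1+x(A)$. Since $P(sx)=\prod_j(1+s\lambda_j(x))$, this says that the eigenvalues form a fixed multiset of subset sums $x(A)$, with $A=\emptyset$ allowed.

Fix $y_W$ positive on $W$, and put $A=E\setminus W$. The *reduced pencil* $\overline B$ on $A$ is the compression of $B(y_A)$ to a map
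$$\ker B(y_W)\longrightarrow\ker B(y_W)^*.$$
Both kernels are graded by $S\cap A$, and compression does not increase norms, so $\overline B$ is a pencil. It depends on $y_W$. Write $\overline P$ and $\bar r$ for its polynomial and rank function.

**Lemma 1.**

1. *The total degree of $P$ in the variables indexed by $W$ is $r(W)$. The part of that degree is $p_W(x_W)\overline P(x_A)$, where $p_W$ is the product of the nonzero eigenvalues of $B(y_W)^*B(y_W)$.*
2. *If $x(A)>0$ is an eigenvalue of $\overline B$ at $x_A$ with multiplicity $m$, then it is an eigenvalue of $B$ at $x_W+x_A$ with multiplicity at least $m$.*
3. *If all variables except $x_e$ are fixed and positive, then all roots of $P$ in $x_e$ are real and nonpositive.*

*Proof.* (1) We have
$$P(s^2x_W+x_A)=\det\left[s\begin{pmatrix}0&-B(y_W)^*\\B(y_W)&0\end{pmatrix}+\begin{pmatrix}I&-B(y_A)^*\\B(y_A)&I\end{pmatrix}\right].$$
The first matrix is skew-symmetric of rank $2r(W)$. On the orthogonal complement of its kernel, its determinant is $p_W$. The compression of the second matrix to that kernel has determinant $\overline P$. So the leading term in $s$ is $s^{2r(W)}p_W\overline P$.

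(2) Let $v\in\ker B(y_W)$ lie in the eigenspace in question. Then
$$x(A)|v|^2=|\overline B(y_A)v|^2\le|B(y_A)v|^2\le x(A)|v|^2.$$
Equality forces $B(y_A)v\in\ker B(y_W)^*$ and $B(y_A)^*B(y_A)v=x(A)v$. Hence $B(y)^*B(y)v=x(A)v$.

(3) By (4),
$$P=\det D(x)\cdot\det\bigl(D(x)^{-1}+B(\mathbf 1)^*D'(x)^{-1}B(\mathbf 1)\bigr).$$
The first factor is a monomial. The matrix in the second factor has the form $G_0+x_e^{-1}G_1$, where $G_0,G_1$ are positive semidefinite and $G_0+G_1$ is positive definite. Simultaneous diagonalization by congruence gives the claim. ∎

## 3. Linearity, integrality and the recursion

On the full family $2^E$ we have $\partial\partial^*+\partial^*\partial=x(E)I$. The boundary map of an interval $\Phi$ is a compression of this $\partial$. Hence $\sum_e y_e\partial_e:\mathbb R^{\Phi_k}\to\mathbb R^{\Phi_{k-1}}$ is a pencil; call its polynomial $P_k^\Phi$. The direct sum over $k$ is the *boundary pencil* of $\Phi$, with polynomial $P^\Phi=\prod_kP_k^\Phi$.

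Since $\partial^2=0$,
$$\det(I+L_k(x))=P_k^\Phi P_{k+1}^\Phi.\tag{5}$$
By unique factorization, $\Phi$ is linear if and only if its boundary pencil is linear.

**Lemma 2.** *Let $\pi_k$ be the number of $e$-pairs whose larger member has cardinality $k$. Then*
$$P_k^\Phi\big|_{x_e=0}=P_k^{\Phi-e}P_{k-1}^{\Phi/e},\qquad P_k^\Phi=x_e^{\pi_k}P_k^{\Phi\Vert e}+(\text{terms of lower degree in }x_e).$$

*Proof.* At $x_e=0$, the boundary map splits according to whether a face contains $e$. Up to signs of basis vectors, the summands are the boundary maps of $\Phi-e$ and $\Phi/e$.

For the second identity, apply Lemma 1(1) with $W=\{e\}$, so that $p_W=x_e^{\pi_k}$. The reduced pencil is obtained by deleting the columns indexed by larger members of $e$-pairs and the rows indexed by smaller members.

If $G$ is a smaller member and $G-f\in\Phi$, then $G-f\subseteq G-f+e\subseteq G+e$ shows that $G-f$ is also a smaller member. So the remaining column indexed by $G$ is zero. Dually, the remaining rows indexed by larger members are zero. Removing these zero rows and columns leaves the boundary map of $\Phi\Vert e$. ∎

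**Proof of (a)⇒(c), (2) and (3).** By Lemma 2 and unique factorization, all descendants of a linear interval are linear. Write $\widehat S_\Phi=X+q_eY$, where $X$ and $Y$ do not involve $q_e$.

The first identity of Lemma 2, equation (5), and $|\Phi_k|=|(\Phi-e)_k|+|(\Phi/e)_{k-1}|$ give
$$\widehat S_{\Phi-e}+t\widehat S_{\Phi/e}=X+Y.$$
The second identity shows that the nonzero eigenvalue forms of $\Phi\Vert e$ are exactly those forms $x(A)$ of $\Phi$ with $e\notin A\ne\emptyset$. Comparing degrees in $x_e$ gives
$$\sum_{A\ni e}m_k(A)=\pi_k+\pi_{k+1}=|\Phi_k|-|(\Phi\Vert e)_k|,$$
so the multiplicities of $A=\emptyset$ agree too. Thus $\widehat S_{\Phi\Vert e}=X$, which proves (2). Setting all $q_a=q$ gives (1), and the same argument applies to every descendant.

Iterating gives $|(\Phi\Vert W)_k|=\sum_{A\subseteq E\setminus W}m_k(A)$. Möbius inversion yields (3). ∎

**Proof of (c)⇒(d).** The nullity of a Laplacian is the corresponding Betti number. Set $t=1$ and let $q\to0^+$ in (1). ∎

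**Proof of (a)⇔(b).** One direction is immediate. Assume (b). Then the eigenvalues of the boundary pencil are integers at all positive integer points. Choose a nonempty open convex cone in the positive orthant on which $\det(\lambda I-\Lambda(x))$ has the largest possible number of distinct roots. On this cone each root $\lambda(x)$ is smooth and homogeneous of degree one.

For an integer point $p$ of the cone,
$$\frac{\partial\lambda}{\partial x_e}(p)=\lim_{N\to\infty}\bigl(\lambda(Np+\mathbf 1_{\{e\}})-\lambda(Np)\bigr)\in\mathbb Z.$$
The derivative is continuous and homogeneous of degree zero, and rational rays are dense. So it is a constant $c_e$, and $\lambda(x)=\sum_e c_ex_e$ on the cone.

The characteristic polynomial therefore factors into such linear forms identically. At $x=\mathbf 1_{\{e\}}$ its roots are the eigenvalues of the projection $\partial_e^*\partial_e$. Hence every $c_e$ is $0$ or $1$. ∎

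## 4. Shifted intervals and flags of matroids

### Shifted intervals

We use a weighted, relative form of the near-cone induction of Duval and Reiner [5].

**Lemma 3.** *Let $\mathcal T$ be a family of $k$-subsets of $[n]$ closed under replacing an element by a smaller one. Let $\mathcal B$ be a family of $(k-1)$-subsets closed under replacing an element by a larger one. Then the pencil $\partial:\mathbb R^{\mathcal T}\to\mathbb R^{\mathcal B}$ is linear.*

*Proof.* Induct on $n$; the cases $n=0$ and $k=0$ are trivial. Take $y>0$ and put
$$\Sigma=\{G\in\mathcal B:1\notin G,\ G+1\in\mathcal T\}.$$
By the closure hypotheses, a row $G$ with $1\notin G$ and $G\notin\Sigma$ is zero. So is a column $F$ with $1\in F$ and $F-1\notin\Sigma$. Removing these leaves
$$\begin{pmatrix}u&y_1I\\0&-v\end{pmatrix},$$
where the identity block is indexed by $\Sigma$. Up to zero rows and columns, $u$ and $v$ are the maps for $(\mathcal T-1,\mathcal B-1)$ and $(\mathcal T/1,\mathcal B/1)$ on $\{2,\dots,n\}$. They are linear by induction.

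If $F\in\mathcal T-1$ and $F-i-j\in\mathcal B/1$, then both $F-i$ and $F-j$ lie in $\Sigma$, and their contributions to $vu$ cancel. Thus $vu=0$, and the matrix factors as
$$\begin{pmatrix}I\\-v/y_1\end{pmatrix}\begin{pmatrix}u&y_1I\end{pmatrix}.$$
Its nonzero squared singular values are therefore the eigenvalues of
$$(I+v^*v/x_1)(uu^*+x_1I)=x_1I+uu^*+v^*v.$$
The operators $uu^*$ and $v^*v$ annihilate each other. So these eigenvalues form a fixed multiset of forms $x_1+x(A)$ with $A\subseteq\{2,\dots,n\}$. ∎

For a shifted interval $\Delta\setminus\Delta'$, take $\mathcal T=\Delta_k$ and let $\mathcal B$ consist of the $(k-1)$-sets outside $\Delta'$. The resulting matrix differs from the boundary matrix of the interval only by zero rows and columns. This proves the first assertion of Theorem B.

### Commuting Laplacians

For the rest of this section, fix positive integer weights $x$ and work on $\mathbb R^{2^E}$.

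Suppose $g:2^E\to\mathbb Z^l$ is such that $g(F)-g(F-e)$ is a standard basis vector whenever $e\in F$. Grade $\mathbb R^{2^E}$ by $g$, and write $\partial=d_1+\dots+d_l$, where $d_j$ lowers the $j$th coordinate. Put $K_j=d_jd_j^*+d_j^*d_j$. Comparing degrees in $\partial^2=0$ and $\partial\partial^*+\partial^*\partial=x(E)I$ gives
$$d_id_j+d_jd_i=0\ \ (\text{all }i,j),\qquad d_id_j^*+d_j^*d_i=0\ \ (i\ne j),\qquad \sum_jK_j=x(E)I.\tag{6}$$
Consequently each $K_j$ commutes with all $d_i$ and $d_i^*$. It is also positive semidefinite and preserves the grading.

For a matroid $M$, apply this to $g(F)=(\operatorname{rk}F,\ |F|-\operatorname{rk}F)$. Call the two operators $K_M$ and $K_M'=x(E)I-K_M$. This is the double complex studied by Denham [1]. The next lemma is essentially due to [1, 7]; we include a short proof.

**Lemma 4.** *$K_M$ has integer eigenvalues.*

*Proof.* Induct on $|E|$, the empty case being trivial. The maps $d_2$ and $d_2^*$ preserve closures of sets. For a flat $X\ne E$, the operator $K'_M$ acts on the span of the sets with closure $X$ exactly as $K'_{M|X}$ does. By induction, $K'_M$ has integer spectrum on the span of all nonspanning sets, and hence so does $K_M$.

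On the span of the spanning sets, $d_1^*=0$. An eigenvector $v$ of $K_M$ there with nonzero eigenvalue therefore has $d_1v\ne0$. The vector $d_1v$ has the same eigenvalue and is supported on nonspanning sets. ∎

**Proof of the second assertion of Theorem B.** Let $g(F)$ be the indicator vector of $J(F)$. The part of $\partial$ that lowers $\rho_j$ is $d_1+\dots+d_j$, so (6) gives
$$K_1+\dots+K_j=K_{M_j}.$$
These symmetric operators commute. By Lemma 4, every $K_j$ has nonnegative integer eigenvalues.

Let $H$ be a joint eigenspace, with eigenvalues $w_1,\dots,w_n$, and put $Q=\{j:w_j>0\}$. The space $H$ is graded and invariant under all $d_j$ and $d_j^*$. For $j\notin Q$, both maps vanish on $H$. For $j\in Q$, put $a_j=d_j/\sqrt{w_j}$. On $H$ these operators satisfy
$$a_ia_j+a_ja_i=0,\qquad a_ia_j^*+a_j^*a_i=\delta_{ij}I.$$

We use the standard decomposition for these relations. The operators $a_j^*a_j$ are commuting orthogonal projections; let $H_0$ be their common kernel. For $U=\{j_1<\dots<j_p\}\subseteq Q$, the operator $a_U^*=a_{j_1}^*\cdots a_{j_p}^*$ maps $H_0$ isometrically onto the joint eigenspace where exactly the projections indexed by $U$ equal $1$.

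Choose an orthonormal basis of $H_0$ consisting of homogeneous vectors. As $v$ runs over this basis and $U$ over subsets of $Q$, the vectors $a_U^*v$ form an orthonormal basis of $H$. Suppose $v$ has degree $\mathbf 1_T$. Then $a_U^*v$ has degree $\mathbf 1_T+\mathbf 1_U$, which forces $T\cap Q=\emptyset$. For this fixed $v$, the identification $a_U^*v\leftrightarrow[U]$ turns $\partial=\sum_{j\in Q}\sqrt{w_j}\,a_j$ into the boundary map of $2^Q$ with weights $w$.

Projection onto $\mathbb R^{J^{-1}(\Gamma)}$ fixes $a_U^*v$ if $T\cup U\in\Gamma$, and kills it otherwise. Hence the $x$-weighted chain complex of $J^{-1}(\Gamma)$ is an orthogonal direct sum of degree-shifted, integer-weighted chain complexes of intervals
$$\{U\subseteq Q:T\cup U\in\Gamma\}.$$
These are obtained from $\Gamma$ by deletions and contractions, so they are linear and have integer spectra. Thus $J^{-1}(\Gamma)$ satisfies (b), and it is linear by Section 3. ∎

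**Proof of Corollary C.** We use the Higgs factorization theorem (see [8]). If $N\to N'$ is a strong map between matroids of ranks $p$ and $p'$, then the functions
$$\rho_j(F)=\min\{\operatorname{rk}_NF,\ \operatorname{rk}_{N'}F+j-p'\},\qquad p'\le j\le p,$$
define a chain of strong maps from $N$ to $N'$, with one matroid of each rank $j$.

Apply this also to the strong maps from the free matroid to $N$, and from $N'$ to the rank-zero matroid. We obtain a complete flag with $M_p=N$ and $M_{p'}=N'$. A set $F$ is independent in $M_j$ exactly when $J(F)\subseteq[j]$. Therefore
$$IN(N)\setminus IN(N')=J^{-1}\bigl(2^{[p]}\setminus2^{[p']}\bigr).$$
The interval in parentheses is shifted. Theorem B and the implications proved in Section 3 finish the proof. ∎

## 5. From homology to the whole spectrum

Call a pencil *tight* if, for every sequence $e_1,\dots,e_l$ of distinct elements of $E$, the monomial
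$$\prod_{i=1}^l x_{e_i}^{\,r(W_i)-r(W_{i-1})},\qquad W_i=\{e_1,\dots,e_i\},$$
has coefficient at least $1$ in $P$. We show that (d) implies tightness, and that tight pencils are linear.

**Lemma 5.** *If $\Phi$ satisfies (d), then its boundary pencil is tight.*

*Proof.* Reduce successively by $e_1,\dots,e_l$. Let $s_i$ be the number of pairs removed at step $i$, and let $\Psi$ be the final interval. By repeated use of Lemma 2, the coefficient of $\prod_i x_{e_i}^{s_i}$ in $P^\Phi$ is $P^\Psi(0)=1$. It suffices to prove $s_1+\dots+s_l=r(W)$ for $W=W_l$, since the same argument then applies to each initial segment.

For $S\subseteq E\setminus W$, put $\Phi[S]=\{F\subseteq W:F\cup S\in\Phi\}$. This is a descendant of $\Phi$. Up to signs of basis vectors, $\sum_{e\in W}\partial_e$ is the direct sum of the boundary maps of the $\Phi[S]$. Hence
$$\sum_S\beta(\Phi[S])=|\Phi|-2r(W).$$
Reduction by an element of $W$ commutes with passing to $\Phi[S]$. So (d) gives $\beta(\Phi[S])=\beta(\Psi[S])$. Since $\Psi[S]$ has no $e$-pairs for any $e\in W$, its boundary map is zero and $\beta(\Psi[S])=|\Psi[S]|$. Therefore $|\Phi|-2r(W)=|\Psi|=|\Phi|-2\sum_is_i$. ∎

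We also need an elementary perturbation estimate.

**Lemma 6.** *Let $X_0,X_1$ be real symmetric matrices with $\|X_0\|\le\sigma$, where $\sigma>0$. Put $U=\ker(X_0-\sigma I)$ and $U_0=U\cap\ker X_1$. Suppose $\langle X_1v,v\rangle=0$ for all $v\in U$. Then the largest $\dim U$ eigenvalues of $X_0+\eta X_1$ are at least $\sigma$. For some $c>0$ and all small $\eta$, at least $\dim U-\dim U_0$ of them are at least $\sigma+c\eta^2$.*

*Proof.* The first claim is the min–max principle applied to $U$. For a unit vector $v\in U\cap U_0^\perp$, put $v'=v+\frac{\eta}{2\sigma}X_1v$. Since $X_0-\sigma I\ge-2\sigma I$, expansion gives
$$\langle(X_0+\eta X_1-\sigma I)v',v'\rangle\ge\frac{\eta^2}{2\sigma}|X_1v|^2+O(\eta^3).$$
The quantity $|X_1v|$ is bounded away from zero, and $v\mapsto v'$ is linear and injective for small $\eta$. Apply min–max to its image. ∎

**Proposition 7.** *Every tight pencil is linear.*

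*Proof.* Induct on $n=|E|$. The case $n=0$ is trivial. For $n=1$, the nonzero eigenvalues of $B_e^*B_e$ are at most $1$ and have product at least $1$, so they all equal $1$.

Let $n\ge2$. Restrictions of a tight pencil are tight, so all proper restrictions are linear.

**Step 1. Reduction by one or two coordinates preserves tightness.** Let $W\subsetneq E$ have one or two elements, and fix $y_W$ positive on $W$. We claim that $\overline B$ is tight and that
$$\bar r(C)=r(W\cup C)-r(W)\qquad(C\subseteq E\setminus W).\tag{7}$$

Take distinct $e_1,\dots,e_l\notin W$. Put $C_i=\{e_1,\dots,e_i\}$ and $\alpha_i=r(W\cup C_i)-r(W\cup C_{i-1})$. Regard the part of $P$ of degree $r(W)$ in $x_W$ as a polynomial in the other variables. Let $H(x_W)$ be its coefficient of $\prod_ix_{e_i}^{\alpha_i}$. We first prove
$$H(x_W)\ge p_W(x_W).\tag{8}$$

If $W=\{b\}$, then $p_W=x_b^{r(W)}$, and (8) is tightness for the sequence $b,e_1,\dots,e_l$.

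Suppose $W=\{b,c\}$. The restriction to $W$ is linear, so $p_W=x_b^ix_c^j(x_b+x_c)^h$ for nonnegative integers $i,j,h$ with
$$r(\{b\})=i+h,\qquad r(\{c\})=j+h,\qquad r(W)=i+j+h.$$
The degree bounds in Lemma 1(1) give $H=x_b^ix_c^jH_1$, where $H_1$ is homogeneous of degree $h$. Tightness for the sequences $b,c,e_1,\dots,e_l$ and $c,b,e_1,\dots,e_l$ shows that the coefficients of $x_b^h$ and $x_c^h$ in $H_1$ are at least $1$. This proves (8) when $h=0$, so assume $h>0$.

Consider the following property of a polynomial: whenever the variables other than $x_b$ are fixed and positive, it is either identically zero or has only real nonpositive roots in $x_b$. The polynomial $P$ has this property by Lemma 1(3). The property is preserved by positive rescaling of variables and, by Hurwitz's theorem, by coefficientwise limits of bounded degree.

We obtain $H$ from $P$ by such operations. First take $\lim_{s\to\infty}s^{-r(W)}P(sx_W+x_{E\setminus W})$. Next, for $k=1,\dots,l$ in turn, divide by $x_{e_k}^{\alpha_k}$ and let $x_{e_k}\to\infty$. These limits exist because the degree of $P$ in the variables $W\cup C_k$ is $r(W\cup C_k)$. Finally, let the remaining variables outside $W$ tend to zero.

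It follows that
$$H_1=\gamma\prod_{k=1}^h(x_b+\nu_kx_c),\qquad \nu_k>0,\quad\gamma\ge1,\quad\gamma\prod_k\nu_k\ge1.$$
By the arithmetic–geometric mean inequality, the coefficient of $x_b^{h-p}x_c^p$ in $H_1$ is at least
$$\binom hp\gamma^{1-p/h}\Bigl(\gamma\prod_k\nu_k\Bigr)^{p/h}\ge\binom hp.$$
This proves (8).

By Lemma 1(1), the coefficient of $\prod_ix_{e_i}^{\alpha_i}$ in $\overline P$ is $H/p_W\ge1$. Comparing degrees gives "$\ge$" in (7). The degree bound for $P$ in the variables $W\cup C$ gives "$\le$". Hence $\overline B$ is tight, and it is linear by induction.

**Step 2. Candidate multiplicities.** By Möbius inversion, define integers $m(A)$ by
$$\sum_{A\subseteq E\setminus W}m(A)=\dim V-r(W)\qquad(W\subseteq E).\tag{9}$$
For any linear pencil, (9) holds for the actual multiplicities, since both sides count the zero eigenvalues at $x_W$.

Apply this observation to the restriction to a proper subset $X$. Its eigenvalue form $x(C)$ has multiplicity $\sum_{A:A\cap X=C}m(A)$. Consequently the rational function
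$$R(\lambda,x)=\operatorname{tr}(\lambda I-\Lambda(x))^{-1}-\sum_A\frac{m(A)}{\lambda-x(A)}$$
vanishes on every hyperplane $x_e=0$.

Now apply the observation to the reduced pencils of Step 1. Their domains have dimension $\dim V-r(W)$. By (7) and (9), their multiplicities are exactly $m(A)$ for $A\subseteq E\setminus W$. In particular, $m(A)\ge0$ for every $A\ne E$.

Put $\chi(\lambda,x)=\det(\lambda I-\Lambda(x))$. We shall prove
$$(\lambda-x(A))^{m(A)}\ \text{ divides }\ \chi\qquad(A\subsetneq E).\tag{10}$$
It suffices to show that $x(A)$ is an eigenvalue of multiplicity at least $m(A)$ at every positive $x$. For $A=\emptyset$, this follows from (9). For nonempty $A$ with $|E\setminus A|\le2$, it follows from Lemma 1(2).

**Step 3. The remaining proper subsets.** Let $A\ne\emptyset$, and suppose $W=E\setminus A$ has at least three elements. By downward induction, assume (10) for every $C$ with $A\subsetneq C\subsetneq E$.

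Fix positive $x$, put $a=x(A)$ and $w=x(W)$, and consider the weights $x_A+\varepsilon x_W$. At $\varepsilon=0$, all eigenvalues are at most $a$, and $a$ has multiplicity $u=\sum_{C\supseteq A}m(C)$. For small $\varepsilon>0$, write the largest $u$ eigenvalues as $a+\mu_j$. The norm bound gives $\mu_j\le\varepsilon w$.

Set $\sigma=\sqrt a$ and
$$X_0=\begin{pmatrix}0&B(y_A)^*\\B(y_A)&0\end{pmatrix},\qquad X_1=\begin{pmatrix}0&B(y_W)^*\\B(y_W)&0\end{pmatrix}.$$
The space $U=\ker(X_0-\sigma I)$ has dimension $u$. For a unit vector $v\in U$ and every real $\eta$,
$$\sigma+\eta\langle X_1v,v\rangle\le\|X_0+\eta X_1\|\le\sqrt{a+\eta^2w}.$$
Thus $\langle X_1v,v\rangle=0$, and Lemma 6 applies. For $\eta=\sqrt\varepsilon$, the largest $u$ eigenvalues of $X_0+\eta X_1$ are the numbers $\sqrt{a+\mu_j}$. Therefore
$$0\le\mu_j\le\varepsilon w.\tag{11}$$

Let $\lambda$ range over a fixed, sufficiently small circle about $a$. As a function of the $W$-coordinates, $R$ is holomorphic near zero and vanishes on each coordinate hyperplane. Hence
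$$R(\lambda,x_A+\varepsilon x_W)=O(\varepsilon^{|W|})=O(\varepsilon^3)$$
uniformly on the circle. Integrating $(\lambda-a)^pR$ around it gives
$$\sum_j\mu_j^p=\sum_{C\supseteq A}m(C)\bigl(\varepsilon\,x(C\setminus A)\bigr)^p+O(\varepsilon^3),\qquad p=1,2.$$

The factors (10) for $A\subsetneq C\subsetneq E$ are pairwise coprime, so their product divides $\chi$. Discard the roots they supply. The remaining $m(A)+m(E)$ numbers $\mu_j$ satisfy
$$\sum\mu_j=m(E)\,\varepsilon w+O(\varepsilon^3),\qquad \sum\mu_j(\varepsilon w-\mu_j)=O(\varepsilon^3).$$
By (11) and the second equation, each is within $O(\varepsilon^2)$ of $0$ or of $\varepsilon w$. By the first equation, exactly $m(A)$ are of the former kind when $\varepsilon$ is small.

Thus $m(A)$ of the largest $u$ eigenvalues of $X_0+\eta X_1$ are $\sigma+O(\eta^4)$. Lemma 6 forces $\dim(U\cap\ker X_1)\ge m(A)$. The operator $X_0+X_1$ acts as $\sigma$ on this subspace. Hence $a=x(A)$ is an eigenvalue of the pencil at $x$ with multiplicity at least $m(A)$. This proves (10).

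**Step 4. The set $E$.** By (9), $\sum_Am(A)=\dim V$, so (10) accounts for all but $m(E)$ eigenvalues. The linear form $\operatorname{tr}\Lambda(x)-\sum_Am(A)x(A)$ vanishes on every coordinate axis, by Step 2 and because $n\ge2$. It is therefore zero. So the remaining eigenvalues have sum $m(E)x(E)$. Each is at most $x(E)$, so each equals $x(E)$. The pencil is linear. ∎

Lemma 5 and Proposition 7 give (d)⇒(a), completing the proof of Theorem A.
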